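\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{An elementary proof of the oracle inequality for the division rate
of a size-structured population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doumic, Hoffmann, Reynaud-Bouret and Rivoirard estimated the division rate in a
transport-fragmentation equation from a sample of cell sizes, and established an
oracle inequality for their procedure. We give a short, self-contained proof for
the same estimator and all values of its tuning constants. Talagrand's
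inequality, moment bounds for $U$-statistics and Rosenthal's inequality are not
needed. The kernel estimators are controlled by a pathwise inequality from online
learning, which is proved by expanding a square. The numerical inversion is
analysed by subtracting two fixed-point equations, which also lowers the
discretization error on $k$ cells from order $k^{-1/2}$ to order $k^{-1}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Suppose that a cell of size $x$ grows at speed $\kappa g(x)$ and divides into two
equal halves at rate $B(x)$. The size distribution $\nu(t,x)$ then solves
\[
\partial_t\nu(t,x)+\kappa\,\partial_x\big(g(x)\nu(t,x)\big)+B(x)\nu(t,x)
=4B(2x)\nu(t,2x),
\]
with no flux at $x=0$. Under suitable conditions, $\nu$ behaves for large times
like a multiple of $e^{\lambda t}N(x)$, where $\lambda>0$ and $N$ is a
probability density on $\R_+$. With the notation
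\[
H:=BN,\qquad D:=(gN)',\qquad L:=\kappa D+\lambda N,
\]
the pair $(\lambda,N)$ solves the eigenproblem
\begin{equation}\label{eigen}
\mathcal L H(x):=4H(2x)-H(x)=L(x)\quad(x>0),\qquad (gN)(0)=0.
\end{equation}
The inverse problem of \cite{PZ,DPZ,DHRR} is to recover $H$, and then $B$, when
$g$ is known and $(\lambda,N)$ is observed with noise.

\begin{assumption}[The model]\label{A1}
The functions $g$ and $B$ are nonnegative, $g$ is bounded, and $\kappa>0$. The
density $N$ solves \eqref{eigen}, has moments of all orders, and satisfies
$\int gN>0$. Both $N$ and $gN$ belong to $\W^2$; in particular $N$ is bounded.
\end{assumption}

Here $\W^s$ is the $\LL^2$-Sobolev space on $\R_+$. In convolutions and in the
norms $\|\cdot\|_p$ of $\LL^p(\R)$, functions on $\R_+$ are extended by zero. The
norm of $\LL^2([0,T])$ is written $\|\cdot\|_{2,T}$.

As in \cite[Section~1]{DPZ}, a solution of \eqref{eigen} is understood to satisfy
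$\int xH(x)\,dx<\infty$. This convention serves only to justify two facts that
\cite{DHRR} also uses: the moment identity \eqref{rho} below, and the
identification of $H$ with the square-integrable solution of \eqref{eigen}.

\subsection{The statistical approach}

In the framework of Doumic, Hoffmann, Reynaud-Bouret and Rivoirard \cite{DHRR},
the data are independent variables $X_1,\dots,X_n$ with density $N$, together
with an estimator $\hat\lambda_n$ of $\lambda$. The latter may depend on the
sample in any way.

\begin{assumption}[The estimator of $\lambda$]\label{A2}
For some $q\ge1$,
\[
\ve_{\lambda,n}:=\big(\E|\hat\lambda_n-\lambda|^q\big)^{1/q}<\infty,
\qquad R_{\lambda,n}:=\E|\hat\lambda_n|^{2q}<\infty.
\]
\end{assumption}

\begin{assumption}[The kernel]\label{A3}
The function $K$ is differentiable, $\int K=1$, and $K$ and $K'$ belong to
$\LL^1(\R)\cap\LL^2(\R)$.
\end{assumption}

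These are the hypotheses of \cite[Theorem~1]{DHRR}, where $\|K\|_1$ and
$\|K'\|_1$ enter through the constants. The procedure has three steps.
\begin{enumerate}
\item Kernel estimators $\hat N$ and $\hat D$ are selected by the method of
Goldenshluger and Lepski \cite{GL} (the GL method), and $\kappa/\lambda$ is
estimated by a ratio $\hat\rho_n$ of empirical sums.
\item The operator $\mathcal L$ is inverted numerically on $k$ cells of $[0,T]$:
\begin{equation}\label{Hhat}
\hat H:=\mathcal L_k^{-1}\hat L,\qquad
\hat L:=\hat\lambda_n(\hat\rho_n\hat D+\hat N).
\end{equation}
\item The quotient $\hat H/\hat N$, set to $0$ where $\hat N=0$, is truncated to
$[-\sqrt n,\sqrt n]$. The result is denoted by $\tilde B$.
\end{enumerate}
The main theorem of \cite{DHRR} is a nonasymptotic oracle inequality for
$\hat H$. Our purpose is to prove it by elementary means; see
Theorem~\ref{main}.

\subsection{Rates of convergence}

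The rates of \cite[Proposition~1]{DHRR} follow from the same tools.

\begin{prop}\label{rate}
Let Assumptions \ref{A1}--\ref{A3} hold, with $R_{\lambda,n}$ and
$\sqrt n\,\ve_{\lambda,n}$ bounded. Suppose that $\int|x|^{m_0}|K|<\infty$, that
$\int x^pK=0$ for $p=1,\dots,m_0-1$, and that $N,gN\in\W^{s+1}(\R)$ for some
$s\in[1,m_0-1]$. Take $k\ge\sqrt n$, and select both bandwidths in
$\{1/j:j=j_{\min},\dots,j_{\max}\}$, where $1\le j_{\min}\le n^{1/(2m_0+1)}$ and
$n^{1/5}\le j_{\max}\le n$. Then
\begin{equation}\label{rateH}
\E\|\hat H-H\|_{2,T}^q=O\big(n^{-qs/(2s+3)}\big).
\end{equation}
If moreover $j_{\min}\to\infty$, $j_{\max}\le n^{1/4}$ and $N>0$ on
$[a,b]\subset(0,T)$, then
\begin{equation}\label{rateB}
\E\|(\tilde B-B)1_{[a,b]}\|_2^q=O\big(n^{-qs/(2s+3)}\big).
\end{equation}
\end{prop}

\subsection{Remarks and comparison with earlier work}

1) The proof in \cite{DHRR} bounds the deviations of the kernel estimators by
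Bousquet's form of Talagrand's inequality, their risk at a fixed bandwidth by a
moment inequality for $U$-statistics, and the error of $\hat\rho_n$ by the
inequalities of Rosenthal and Bernstein. Talagrand's inequality is also the basic
tool in later analyses of the GL method in $\LL^2$, such as \cite{CL,LM}. The
related results of \cite{LMR} rest on exponential inequalities for
$U$-statistics. None of these tools is used here. For later work on the inverse
problem itself, see \cite{BDE} and the survey \cite{DH}.

\medskip\noindent
2) Our substitute is the following deterministic fact. If $y_1,\dots,y_n$ have
norm at most $\beta$ in a Hilbert space, then
\begin{equation}\label{regret}
\|y_1+\dots+y_n\|\le\beta\sqrt n+\sum_{i=1}^n\langle u_i,y_i\rangle,
\end{equation}
where $u_i$ lies in the unit ball and depends only on $y_1,\dots,y_{i-1}$. This
inequality is known. The three-line proof given below uses the minimax strategy
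of Abernethy, Bartlett, Rakhlin and Tewari \cite{ABRT}. Rakhlin and Sridharan
\cite{RS} derive tail bounds from \eqref{regret} through the Azuma--Hoeffding
inequality. We use instead the conditional variances of the scalar increments, in
the manner of Freedman \cite{Fr}.

Our observation is that \eqref{regret} fits the GL rule exactly. For a kernel
density estimator, $\beta$ is essentially $\|K\|_2/\sqrt h$, while the variances
of the increments stay bounded as $h\to0$. The first term of \eqref{regret}
therefore matches the penalty, constant included, and the second is small enough
to allow a sum over all bandwidths.

\medskip\noindent
3) The deterministic comparison of bandwidths (Proposition~\ref{GLprop}) is the
argument of \cite{GL,DHRR}, written once for both $N$ and $D$. The numerical
scheme and the series for $H$ come from \cite{DPZ}, and the stability bound
\eqref{stab} is essentially the computation in \cite[Lemma~4]{DHRR}. The classical
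principle that stability and consistency give convergence then replaces the
double induction of \cite[Proposition~4]{DHRR}.

\medskip

Section~\ref{sec:est} defines the estimators and states the oracle inequality.
Section~\ref{sec:proofs} contains the proofs, which do not rely on any result
from the papers cited.

\section{Construction and properties of the estimators}\label{sec:est}

\subsection{Estimation of $N$ and $D$ by the GL method}

Both functions have the form $f=(wN)^{(r)}$, with $(r,w)=(0,1)$ for $N$ and
$(r,w)=(1,g)$ for $D$. Write $K_h=h^{-1}K(\cdot/h)$ and set
\begin{equation}\label{fh}
\hat f_h:=\frac1n\sum_{i=1}^nw(X_i)\,(K_h)^{(r)}(\cdot-X_i),\qquad
v(h):=\frac{\|w\|_\infty\|K^{(r)}\|_2}{\sqrt{nh^{2r+1}}}.
\end{equation}
Then $\E\hat f_h=K_h\star f$; for $r=1$ this is an integration by parts, using
$(gN)(0)=0$. Fix $\ve,\delta>0$ and a nonempty set
\begin{equation}\label{grid}
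\HH\subset\{1/j:\ j\in\mathbb N,\ 1\le j\le\delta n\}.
\end{equation}
With $\chi:=(1+\ve)(1+\|K\|_1)$, the GL bandwidth $\hat h$ is a minimizer over
$\HH$ of $A(h)+\chi v(h)$, where
\[
A(h):=\max_{h'\in\HH}\big\{\|K_h\star\hat f_{h'}-\hat f_{h'}\|_2-\chi v(h')\big\}_+ .
\]
Its performance is described by the oracle risk $\OO_f$ and one random variable
$U_f$:
\begin{align}
\OO_f&:=\min_{h\in\HH}\big\{\|K_h\star f-f\|_2+v(h)\big\},\notag\\
U_f&:=\sqrt n\,\max_{h\in\HH}
\big\{\|\hat f_h-\E\hat f_h\|_2-(1+\ve)v(h)\big\}_+.\label{U}
\end{align}

\begin{prop}\label{GLprop}
For every sample,
$\|\hat f_{\hat h}-f\|_2\le3\chi\big(\OO_f+U_f/\sqrt n\big)$.
\end{prop}

All moments of $U_f$ are bounded uniformly in $n$ (Lemma~\ref{dev}). We denote by
$\hat N$ the estimator $\hat f_{\hat h}$ for $f=N$, with parameters
$(\ve,\delta,\HH,\chi)$. We denote by $\hat D$ the one for $f=D$, with parameters
$(\tilde\ve,\tilde\delta,\tilde\HH,\tilde\chi)$. These are the estimators of
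\cite{DHRR}, where $\tilde\HH$ is subject to the stronger restriction
$1\le j\le(\tilde\delta n)^{1/2}$.

\subsection{Estimation of $\kappa$}

Multiplying \eqref{eigen} by $x$ and integrating over $[0,y]$ gives
\[
\int_y^{2y}xH=\kappa\,y\,(gN)(y)-\kappa\int_0^ygN+\lambda\int_0^yxN.
\]
Since $xgN$ is integrable, we may let $y\to\infty$ along a sequence on which
$y\,(gN)(y)\to0$. Hence
\begin{equation}\label{rho}
\kappa=\lambda\rho,\qquad\text{where}\quad\rho:=\frac{\E X_1}{\E g(X_1)}.
\end{equation}
For a fixed $c>0$, one estimates $\kappa$ by $\hat\lambda_n\hat\rho_n$, with
\[
\hat\rho_n:=\frac{\sum_{i=1}^nX_i}{\sum_{i=1}^ng(X_i)+c}.
\]

\subsection{Approximate inversion of $\mathcal L$}

Let $\Delta:=T/k$ and $I_i:=[i\Delta,(i+1)\Delta)$ for $0\le i<k$. Put
$I_{i/2}:=I_{\lfloor i/2\rfloor}\cup I_{\lceil i/2\rceil}$. Denote by $\varphi_i$
and $\varphi_{i/2}$ the averages of a function $\varphi$ over $I_i$ and
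$I_{i/2}$. The scheme of \cite{DPZ,DHRR} defines $\psi=\mathcal L_k^{-1}\varphi$
as the step function on these cells such that
\[
4\psi_i=\psi_{i/2}+\varphi_{i/2},\qquad0\le i<k.
\]
The system is triangular and starts with $\psi_0=\frac13\varphi_0$ and
$\psi_1=\frac4{21}\varphi_0+\frac17\varphi_1$. In operator form it reads
\begin{equation}\label{scheme}
4\psi=P(\psi+\varphi),\qquad\text{where}\quad
P\varphi:=\sum_{i=0}^{k-1}\varphi_{i/2}1_{I_i}.
\end{equation}

\begin{prop}\label{inv}
For every $\varphi\in\LL^2([0,T])$,
\[
\|\mathcal L_k^{-1}\varphi-H\|_{2,T}\le\|\varphi-L\|_{2,T}+\frac{2T}{k}\|L'\|_2,
\]
where $L'$ is the derivative of $L$ on $\R_+$.
\end{prop}

\subsection{The oracle inequality for $\hat H$}

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold and define $\hat H$ by \eqref{Hhat}. Put
$\Lambda:=\lambda+\ve_{\lambda,n}$ and $S:=\|N\|_{\W^1}+\|gN\|_{\W^2}$. For all
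$n,k\ge1$ and $T>0$,
\begin{equation}\label{oracle}
\E\|\hat H-H\|_{2,T}^q\le
C_1\Big\{\sqrt{R_{\lambda,n}}\,\OO_D^q+\Lambda^q\OO_N^q+\ve_{\lambda,n}^q
+\Big(\frac{\lambda ST}{k}\Big)^q\Big\}+C_2\Lambda^qn^{-q/2}.
\end{equation}
The constant $C_1$ depends only on $q,g,N,\ve,\tilde\ve,\|K\|_1$ and $c$. The
constant $C_2$ depends only on $q,g,N,\ve,\tilde\ve,\delta,\tilde\delta$ and the
$\LL^1$ and $\LL^2$ norms of $K$ and $K'$. In particular,
\begin{equation}\label{oracle2}
\E\|\hat H-H\|_{2,T}^q\le
C_1'\Big\{\sqrt{R_{\lambda,n}}\,\OO_D^q+\OO_N^q+\ve_{\lambda,n}^q
+\Big(\frac{ST}{k}\Big)^q\Big\}+C_2'n^{-q/2},
\end{equation}
where $C_1'$ and $C_2'$ depend only on $\lambda$ and the parameters just listed.
If $\ve_{\lambda,n}\le1$, one can take $C_i'=(1+\lambda)^qC_i$.
\end{theorem}

1) Since $\OO_f^q\le2^q\min_h\{\|K_h\star f-f\|_2^q+v(h)^q\}$, inequality
\eqref{oracle2} is that of \cite[Theorem~1]{DHRR}, with $T/k$ in place of
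$T/\sqrt k$.

\medskip\noindent
2) The two lists of parameters are those printed in \cite{DHRR}. For the form
\eqref{oracle2} they need two small corrections: $C_1'$ must depend on $\lambda$,
and also on $\delta$ if $\ve_{\lambda,n}$ is allowed to be arbitrarily large.
Section~\ref{sec:const} shows that neither dependence can be removed. This is why
we also state \eqref{oracle}, for which the printed lists are valid as they
stand.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:p1} is deterministic. Section~\ref{sec:p2} deduces the theorem
from it and from the moment bounds of Section~\ref{sec:tech}.

\subsection{Proofs of the propositions of Section \ref{sec:est}}\label{sec:p1}

\subsubsection*{Proof of Proposition \ref{GLprop}}

Write $e_h:=\hat f_h-K_h\star f$, $b(h):=\|K_h\star f-f\|_2$ and
$\xi:=U_f/\sqrt n$. Then $\|e_h\|_2\le(1+\ve)v(h)+\xi$ on $\HH$. Young's
inequality, applied to
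\[
K_h\star\hat f_{h'}-\hat f_{h'}
=K_h\star e_{h'}-e_{h'}+K_{h'}\star(K_h\star f-f),
\]
gives $A(h)\le\chi(b(h)+\xi)$. Since
$K_h\star\hat f_{\hat h}=K_{\hat h}\star\hat f_h$, the definitions of $A$ and
$\hat h$ yield
\[
\|\hat f_{\hat h}-\hat f_h\|_2
\le A(h)+\chi v(\hat h)+A(\hat h)+\chi v(h)
\le2\big(A(h)+\chi v(h)\big)\le2\chi\big(b(h)+v(h)+\xi\big).
\]
Add $\|\hat f_h-f\|_2\le\chi(b(h)+v(h)+\xi)$ and minimize over $h\in\HH$. \qed

\subsubsection*{Proof of Proposition \ref{inv}}

Each integer equals $\lfloor i/2\rfloor$ for at most two values of $i$, and
likewise for $\lceil i/2\rceil$. By Jensen's inequality,
\begin{equation}\label{stab}
\|Pf\|_{2,T}^2\le\frac\Delta2\sum_{i=0}^{k-1}
\big(f_{\lfloor i/2\rfloor}^2+f_{\lceil i/2\rceil}^2\big)\le2\|f\|_{2,T}^2 .
\end{equation}
If $x\in I_i$, then $x/2$ lies in the interval $I_{i/2}$, whose length is at most
$2\Delta$. For $f\in\W^1$ this gives
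$|Pf(x)-f(x/2)|\le\int_{I_{i/2}}|f'|\le2\Delta\,(P|f'|)(x)$. By \eqref{stab},
\begin{equation}\label{cons}
\|Pf-f(\cdot/2)\|_{2,T}\le2\sqrt2\,\Delta\|f'\|_2 .
\end{equation}

We apply this to $F:=H+L$. Equation \eqref{eigen} says that $4H=F(\cdot/2)$, and
iterating it gives
\[
F=\sum_{m=0}^{\ell}4^{-m}L(2^{-m}\cdot)+4^{-\ell}H(2^{-\ell}\cdot).
\]
The last term is nonnegative, and its integral against $x\,dx$ over $[0,y]$ is
$\int_0^{2^{-\ell}y}xH$, which tends to $0$. The series converges in $\W^1$,
because its $m$th term has norm $2^{-3m/2}\|L\|_2$ and a derivative of norm
$2^{-5m/2}\|L'\|_2$. Thus $F\in\W^1$ and $\|F'\|_2\le\frac43\|L'\|_2$.

Now subtract $4H=F(\cdot/2)$ from \eqref{scheme}:
\[
4(\psi-H)=P(\psi-H)+P(\varphi-L)+\big(PF-F(\cdot/2)\big).
\]
By \eqref{stab} and \eqref{cons},
\[
(4-\sqrt2)\|\psi-H\|_{2,T}\le\sqrt2\,\|\varphi-L\|_{2,T}+4\Delta\|L'\|_2 ,
\]
and the claim follows because $4-\sqrt2\ge2$. \qed

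\subsection{Proof of Theorem \ref{main} and Proposition \ref{rate}}\label{sec:p2}

\subsubsection*{Proof of Theorem \ref{main}}

For a real random variable $Y$, write $|Y|_p:=(\E|Y|^p)^{1/p}$. Put
\[
\gamma:=3\max(\chi,\tilde\chi),\qquad
V:=1+\rho+\sqrt n\,|\hat\rho_n-\rho|,\qquad Z:=\gamma(U_N+U_D).
\]
By Lemma~\ref{ratio}, every moment of $V$ is bounded in terms of the parameters
allowed for $C_1$. By Lemma~\ref{dev}, every moment of $Z$ is bounded in terms of
those allowed for $C_2$. For $f=D$, definition \eqref{fh} gives
$\|K_h\star D\|_2=\|\E\hat f_h\|_2\le\sqrt n\,v(h)$. Therefore
\begin{equation}\label{low}
0<\|D\|_2\le\sqrt n\,\OO_D,
\end{equation}
where $D\ne0$ because $(gN)(0)=0$ and $\int gN>0$.

By \eqref{rho},
\[
\hat L-L=\hat\lambda_n\big[\hat\rho_n(\hat D-D)+(\hat\rho_n-\rho)D+(\hat N-N)\big]
+(\hat\lambda_n-\lambda)(\rho D+N).
\]
Since $0\le\hat\rho_n\le V$ and $V\ge1$, Proposition~\ref{GLprop} and \eqref{low}
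give
\[
\|\hat L-L\|_2\le|\hat\lambda_n|
\Big[(\gamma+1)V\OO_D+\gamma\OO_N+\frac{VZ}{\sqrt n}\Big]
+|\hat\lambda_n-\lambda|\,\|\rho D+N\|_2 .
\]
To keep the two lists of parameters apart, we use $VZ\le M+V^2Z^2/M$ with
$M:=1+|Z^2|_{4q}$. H\"older's inequality, \eqref{low} and
$|\hat\lambda_n|_q\le\Lambda$ then yield
\begin{multline*}
\big(\E\|\hat L-L\|_2^q\big)^{1/q}\le
R_{\lambda,n}^{1/(2q)}\Big[(\gamma+1)|V|_{2q}+\frac{|V^2|_{4q}}{\|D\|_2}\Big]\OO_D\\
+\Lambda\Big[\gamma\OO_N+\frac M{\sqrt n}\Big]+\|\rho D+N\|_2\,\ve_{\lambda,n}.
\end{multline*}
Proposition~\ref{inv} with $\varphi=\hat L$, together with
$\|L'\|_2\le(1+\rho)\lambda S$, now proves \eqref{oracle}.

To obtain \eqref{oracle2}, use $\Lambda^q\le2^q(\lambda^q+\ve_{\lambda,n}^q)$. In
the two resulting terms that contain $\ve_{\lambda,n}^q$, use $n^{-q/2}\le1$ and
$\OO_N\le(1+\|K\|_1)\|N\|_2+\sqrt\delta\,\|K\|_2$. If $\ve_{\lambda,n}\le1$, use
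$\Lambda\le1+\lambda$ instead. \qed

\subsubsection*{Proof of Proposition \ref{rate}}

By Taylor's formula, the Fourier transform of $K$ at $\omega$ differs from $1$ by
at most $C\min(1,|\omega|^{m_0})\le C|\omega|^s$. Plancherel's identity then gives
$\|K_h\star f-f\|_2=O(h^s)$ for $f=N$ and $f=D$. The bandwidth
$1/\lceil n^{1/(2s+3)}\rceil$ belongs to the grid, so
$\OO_N+\OO_D=O(n^{-s/(2s+3)})$. Theorem~\ref{main} gives \eqref{rateH}.
Proposition~\ref{GLprop} and Lemma~\ref{dev} give the same bound for
$\E\|\hat N-N\|_2^q$.

For \eqref{rateB}, let $m:=\min_{[a,b]}N>0$, and let $e_h:=\hat f_h-\E\hat f_h$
for $(r,w)=(0,1)$. Its derivative is the corresponding quantity for
$(r,w)=(1,1)$. Lemma~\ref{dev}, applied to both pairs, shows that for all $h$ in
the grid
\[
\|e_h\|_\infty^2\le2\|e_h\|_2\|e_h'\|_2\le\frac{\Theta_n}{nh^2}
\le\frac{\Theta_n}{\sqrt n},
\]
where $\Theta_n$ does not depend on $h$ and has all its moments bounded in $n$.
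Moreover $\max_h\|K_h\star N-N\|_\infty\to0$, since $j_{\min}\to\infty$ and $N$ is
bounded and uniformly continuous. By Markov's inequality, the event
$\Omega_n:=\{\hat N\ge m/2\text{ on }[a,b]\}$ has probability $1-O(n^{-q})$.

We saw in the proof of Proposition~\ref{inv} that $H=F-L\in\W^1$. Hence $B$ is
essentially bounded on $[a,b]$, say by $\bar B$. For $n\ge\bar B^2$, truncation
can only decrease the error. The identity
$\hat H/\hat N-B=[\hat H-H+B(N-\hat N)]/\hat N$ therefore gives, on $[a,b]$,
\[
|\tilde B-B|\le\frac2m\big(|\hat H-H|+\bar B\,|\hat N-N|\big)
+2\sqrt n\,1_{\Omega_n^c}.
\]
Taking norms and expectations proves \eqref{rateB}. \qed

\subsection{Technical lemmas}\label{sec:tech}

\subsubsection*{Deviations of the kernel estimators}

\begin{lemma}\label{hilbert}
Let $Y_1,\dots,Y_n$ be independent centered random vectors in a real separable
Hilbert space. Suppose that $\|Y_i\|\le\beta$, where $\beta>0$, and that
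$\E\langle u,Y_i\rangle^2\le\sigma^2$ whenever $\|u\|\le1$. Then, for
$0<t\le1/\beta$,
\[
\E\exp\big(t\|Y_1+\dots+Y_n\|\big)\le\exp\big(t\beta\sqrt n+nt^2\sigma^2\big).
\]
\end{lemma}

\begin{proof}
Let $S_i:=Y_1+\dots+Y_i$, with $S_0:=0$, and put
\[
\Phi_i:=\big(\|S_i\|^2+(n-i)\beta^2\big)^{1/2},\qquad u_i:=S_{i-1}/\Phi_{i-1}.
\]
Expanding the square gives $\Phi_i^2\le\Phi_{i-1}^2+2\langle S_{i-1},Y_i\rangle$,
so
\[
\Phi_i\le\frac{\Phi_i^2+\Phi_{i-1}^2}{2\Phi_{i-1}}
\le\Phi_{i-1}+\langle u_i,Y_i\rangle .
\]
Summing over $i$, we get $\|S_n\|\le\beta\sqrt n+\sum_i\langle u_i,Y_i\rangle$,
which is \eqref{regret}. The vector $u_i$ has norm at most $1$ and is determined
by $Y_1,\dots,Y_{i-1}$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\E\big[e^{t\langle u_i,Y_i\rangle}\,\big|\,Y_1,\dots,Y_{i-1}\big]
\le1+t^2\sigma^2\le e^{t^2\sigma^2}.
\]
Apply this bound successively for $i=n,\dots,1$.
\end{proof}

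\begin{lemma}\label{dev}
Let $r\in\{0,1\}$ and $0<\|w\|_\infty<\infty$, and define $U=U_f$ by
\eqref{fh}--\eqref{U}. For every $p\ge1$, $\E U^p$ is bounded by a constant
depending only on $p$, $\ve$, $\delta$, $\|w\|_\infty$, $\|N\|_\infty$,
$\|K^{(r)}\|_1$ and $\|K^{(r)}\|_2$.
\end{lemma}

\begin{proof}
Put $J:=K^{(r)}$, $J_h:=h^{-1}J(\cdot/h)$ and
\[
\alpha:=\|w\|_\infty\|J\|_2>0,\qquad
\sigma:=\|w\|_\infty\|N\|_\infty^{1/2}\|J\|_1,\qquad
\tau:=\alpha\sqrt\delta+\sigma .
\]
Fix $h=1/j\in\HH$ and let $W_i:=w(X_i)J_h(\cdot-X_i)$. Then
$\|W_i\|_2\le\alpha\sqrt j$. For $\|u\|_2\le1$, Young's inequality gives
\[
\E\langle u,W_i\rangle^2\le\|w\|_\infty^2\|N\|_\infty
\int\Big(\int u(x)J_h(x-y)\,dx\Big)^2dy\le\sigma^2 .
\]
In particular $\|\E W_i\|_2\le\sigma$. Lemma~\ref{hilbert} therefore applies to
$Y_i:=W_i-\E W_i$, with $\beta:=\alpha\sqrt j+\sigma\le\tau\sqrt n$ and
$t:=1/(\tau\sqrt n)$. For $\zeta_j:=\|Y_1+\dots+Y_n\|_2/\sqrt n$, it gives
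\[
\E e^{\zeta_j/\tau}\le e^{\beta/\tau+\sigma^2/\tau^2}\le e^{2+\alpha\sqrt j/\tau}.
\]
Now $U=\max_{1/j\in\HH}\,j^r\{\zeta_j-(1+\ve)\alpha\sqrt j\}_+$, and
$x_+^p\le(p\tau)^pe^{x/\tau}$ for all real $x$. Bounding the maximum by a sum, we
obtain
\[
\E U^p\le e^2(p\tau)^p\sum_{j\ge1}j^{p}e^{-\ve\alpha\sqrt j/\tau}<\infty.
\qedhere
\]
\end{proof}

\subsubsection*{Moments of $\hat\rho_n$}

\begin{lemma}\label{ratio}
For every $p\ge1$, $\E\big(\sqrt n\,|\hat\rho_n-\rho|\big)^p$ is bounded by a
constant depending only on $p$, $g$, $N$ and $c$.
\end{lemma}

\begin{proof}
Put $\mu:=\E g(X_1)$, $G:=\sum_ig(X_i)$ and
\[
\Sigma_1:=\frac1{\sqrt n}\sum_{i=1}^n\big(X_i-\rho g(X_i)\big),\qquad
\Sigma_2:=\frac1{\sqrt n}\sum_{i=1}^n\big(g(X_i)-\mu\big).
\]
Either $G\ge n\mu/2$ or $n\le4\Sigma_2^2/\mu^2$. Since $G\ge0$, in both cases
\[
\sqrt n\,|\hat\rho_n-\rho|=\frac n{G+c}\Big|\Sigma_1-\frac{\rho c}{\sqrt n}\Big|
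\le\Big(\frac2\mu+\frac{4\Sigma_2^2}{c\mu^2}\Big)\big(|\Sigma_1|+\rho c\big).
\]
It remains to bound the even moments of $\Sigma_1$ and $\Sigma_2$. Each has the
form $n^{-1/2}\sum_i\theta_i$, where the $\theta_i$ are independent, identically
distributed and centered, with moments of all orders. In the expansion of
$\E(\sum_i\theta_i)^{2m}$, a term vanishes if some index occurs exactly once. The
other terms involve at most $m$ distinct indices. There are at most $m^{2m}n^m$
of them, and each is at most $\E\theta_1^{2m}$ by H\"older's inequality. Hence
$\E(n^{-1/2}\sum_i\theta_i)^{2m}\le m^{2m}\E\theta_1^{2m}$.
\end{proof}

\subsection{On the dependence of the constants}\label{sec:const}

The proofs are complete. We finish with two examples that justify the second
comment after Theorem~\ref{main}. Both apply equally with $T/\sqrt k$ in
\eqref{oracle2}. Fix $T$ so large that $H$ is not constant on $[0,T]$ and
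$\int_0^{T/2}N>0$.

\medskip\noindent
\emph{Dependence on $\lambda$.} Multiplying $(\lambda,\kappa,B)$ by $t>0$ leaves
$g$ and $N$ unchanged and multiplies $H$ by $t$. Take $\hat\lambda_n$ exact,
$k=1$, and the largest grids allowed. Then $\hat H$ is constant, so the left side
of \eqref{oracle2} is at least a fixed positive multiple of $t^q$. The right side
tends to $C_1'(ST)^q$ as $n\to\infty$. Thus $C_1'$ must grow with $t$.

\medskip\noindent
\emph{Dependence on $\delta$.} Take $n=1$, an integer $\delta$,
$\HH=\{1/\delta\}$, $\tilde\HH=\{1\}$ and $\hat\lambda_n=t$. Put
$\varphi:=\hat\rho_n\hat D+\hat N$. Dividing \eqref{oracle2} by $t^q$ and letting
$t\to\infty$ gives $\E\|\mathcal L_k^{-1}\varphi\|_{2,T}^q\le C_1'(\OO_D^q+1)$.
By \eqref{scheme} and \eqref{stab},
$\|P\varphi\|_{2,T}\le6\|\mathcal L_k^{-1}\varphi\|_{2,T}$. By \eqref{stab},
\eqref{cons} and density, $P\varphi\to\varphi(\cdot/2)$ in $\LL^2([0,T])$ as
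$k\to\infty$. Fatou's lemma yields
\[
\E\|\varphi(\cdot/2)\|_{2,T}^q\le6^qC_1'(\OO_D^q+1).
\]
On the event $\{0<X_1<T/2\}$, the norm $\|\hat N\|_{2,T/2}$ tends to infinity
with $\delta$, while $\hat\rho_n\hat D$ and $\OO_D$ do not depend on $\delta$.
Thus $C_1'$ must grow with $\delta$.

\end{document}
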